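\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathbb R}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the gyrokinetic limit]{A short proof of the gyrokinetic limit for the Vlasov-Poisson system with a point charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miot proved that a 2D plasma coupled with a point charge converges, in a strong magnetic field, to a measure-valued solution of the Euler equation with a defect measure. We derive this theorem from one exact identity, in which the charge is treated like any other particle. No uniform estimate on the electric field is needed. Two of the original assumptions, on the mass and on the $L^\infty$ norm of the plasma, can be dropped.
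\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The gyrokinetic limit with a point charge}
We study the limit $\eps\to0$ in the system
\begin{equation}\label{VP}
\begin{cases}
\displaystyle \dt f_\eps+\frac{v}{\eps}\cdot\nabla_x f_\eps+\left(\frac{v^\perp}{\eps^2}+\frac{E_\eps}{\eps}+\frac{\gamma}{\eps}\frac{x-\xi_\eps}{|x-\xi_\eps|^2}\right)\cdot\nabla_v f_\eps=0,\\[2mm]
\displaystyle E_\eps=\frac{x}{|x|^2}\ast\rho_\eps,\qquad \rho_\eps=\int_{\RR}f_\eps\,dv,\\[2mm]
\displaystyle \dot\xi_\eps=\frac{\eta_\eps}{\eps},\qquad
\dot\eta_\eps=\gamma\left(\frac{\eta_\eps^\perp}{\eps^2}+\frac{E_\eps(t,\xi_\eps)}{\eps}\right),
\end{cases}
\end{equation}
where $x,v\in\RR$, $(v_1,v_2)^\perp=(-v_2,v_1)$ and $\gamma>0$ is fixed. It models a plasma of density $f_\eps(t,x,v)$ and a point charge with position $\xi_\eps$ and velocity $\eta_\eps$, which repel each other and move in a strong transverse magnetic field. For each $\eps\in(0,1)$ the initial data $(f_\eps^0,\xi_\eps^0,\eta_\eps^0)$ satisfy
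\begin{equation}\label{hyp0}
0\le f_\eps^0\in L^\infty(\R^4),\qquad \operatorname{supp}f_\eps^0\text{ is a compact subset of }\{x\ne\xi_\eps^0\}.
\end{equation}

As in \cite{Miot19,Wu}, the solution is the global one given by the theory of Caprino and Marchioro \cite{CM}, with the magnetic term added. Thus $f_\eps$ is transported by the measure-preserving flow of its $C^1$ characteristics, and on bounded time intervals its support stays bounded and at a positive distance from the charge. We take nothing else from the Cauchy theory, and none of this is uniform in $\eps$.

Without the charge, Golse and Saint-Raymond \cite{GSR} showed that $\rho_\eps$ tends to a solution of the 2D Euler equation with a defect measure. Saint-Raymond \cite{SR} then removed the defect under a stronger assumption on the data; see also \cite{Miot16}, and \cite{Brenier} for another scaling. With the charge, the formal limit is the vortex-wave system \cite{MP}, that is, the Euler equation for the vorticity $\rho+\gamma\delta_\xi$. Miot \cite{Miot19} justified this limit up to a defect measure. Wu \cite{Wu} extended her theorem to several charges and removed its smallness condition on the mass.

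Both proofs rest on a weak formulation with a remainder, and controlling that remainder requires a dynamical estimate of $\int|E_\eps(t,\xi_\eps(t))|\,dt$. The purpose of this note is to show that this step can be avoided.

\subsection{Some notations}\leavevmode

\textbullet\ $\M$ and $\M_+$ are the spaces of finite signed and finite nonnegative Radon measures, and $C_0$ is the space of continuous functions tending to zero at infinity. We regard $L^\infty(\R_+,\M)$ as the dual of $L^1(\R_+,C_0)$.

\textbullet\ Convergence of $\rho_n$ to $\rho$ in $C_w(\R_+,\M_+)$ means that, for each $\Phi\in C_0$, the continuous functions $t\mapsto\int\Phi\,d\rho_n(t)$ tend to $t\mapsto\int\Phi\,d\rho(t)$ locally uniformly. Weak-$\ast$ convergence in $C^{1/2}([0,T])$ means uniform convergence with bounded $C^{1/2}$ norms.

\textbullet\ We write $A:B=\sum A_{ij}B_{ij}$, $(a\otimes a)_{ij}=a_ia_j$, $\ln_\pm r=\max(\pm\ln r,0)$, and $k(z)=z/|z|^2$ with $k(0)=0$.

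\textbullet\ Constants $C$ depend only on $\gamma$ and on the bound \eqref{hyp1} below.

\subsection{Statements of the results}
The nonlinear term of the Euler equation is understood in its symmetrized form.

\begin{definition}[\cite{Delort,Schochet,Poupaud}]
For $\omega\in\M_+(\RR)$ and $\Phi\in C_c^\infty(\RR)$, let
\begin{gather*}
H_\Phi(x,y)=k(x-y)^\perp\cdot\big(\nabla\Phi(x)-\nabla\Phi(y)\big),\\
\HH_\Phi[\omega,\omega]=\frac12\iint H_\Phi(x,y)\,d\omega(x)\,d\omega(y).
\end{gather*}
\end{definition}

The kernel $H_\Phi$ is zero on the diagonal, continuous elsewhere, and bounded by $\|D^2\Phi\|_\infty$. It tends to zero at infinity, since it vanishes unless $x$ or $y$ lies in $\operatorname{supp}\Phi$ and since $|H_\Phi|\le2\|\nabla\Phi\|_\infty/|x-y|$.

The total charge and the energy of a solution are
\begin{gather*}
\omega_\eps=\rho_\eps+\gamma\delta_{\xi_\eps},\\
\mathcal E_\eps=\frac12\iint|v|^2f_\eps\,dx\,dv+\frac12|\eta_\eps|^2-\frac12\iint_{x\ne y}\ln|x-y|\,d\omega_\eps(x)\,d\omega_\eps(y).
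\end{gather*}
Our only uniform assumption is
\begin{equation}\label{hyp1}
\sup_{0<\eps<1}\left(\int(1+|x|^2)\rho_\eps^0\,dx+|\xi_\eps^0|+\max(\mathcal E_\eps(0),0)\right)<+\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{hyp0} and \eqref{hyp1}. There is a sequence $\eps_n\to0$ with the following properties.

\textbullet\ $\rho_{\eps_n}\to\rho$ in $C_w(\R_+,\M_+(\RR))$. For every $T>0$, $\xi_{\eps_n}\to\xi$ weak-$\ast$ in $C^{1/2}([0,T],\RR)$, hence strongly in $C^\sigma([0,T],\RR)$ for all $\sigma<1/2$.

\textbullet\ $\rho\in L^\infty(\R_+,H^{-1}(\RR))$.

\textbullet\ There is a symmetric matrix $\nu\in[L^\infty(\R_+,\M(\RR))]^4$ such that $\omega=\rho+\gamma\delta_\xi$ satisfies, for all $\Phi\in C_c^\infty(\R_+\times\RR)$,
\begin{equation}\tag{E}\label{E}
\frac{d}{dt}\int\Phi\,d\omega=\int\dt\Phi\,d\omega+\HH_\Phi[\omega,\omega]+\int D\nabla^\perp\Phi:d\nu
\quad\text{in }\mathcal D'(\R_+).
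\end{equation}
\end{theorem}

This is \cite[Theorem 1.4]{Miot19}, without the two further assumptions made there, namely $\sup_\eps\|f_\eps^0\|_{L^1}<1$ and
\begin{equation}\label{hyp2}
\eps^2\|f_\eps^0\|_{L^\infty}\to0.
\end{equation}
Assumption \eqref{hyp2} is also made in \cite{Wu}.

\begin{remark}
In \cite{Miot19}, $\xi_{\eps_n}$ is said to converge ``in $C^{1/2}$''. The argument there gives uniform convergence to a limit of class $C^{1/2}$, which Theorem \ref{thm:main} includes. The phrase cannot be read as convergence in norm, because that is false in general. Take $f_\eps^0=0$, $\xi_\eps^0=0$ and $\eta_\eps^0=(1,0)$. The charge runs on a circle of radius $\eps/\gamma$ with angular velocity $\gamma/\eps^2$. Hence $\xi\equiv0$, whereas
\[
|\xi_\eps(t_\eps)-\xi_\eps(0)|=\frac{2}{\sqrt{\pi\gamma}}\,t_\eps^{1/2}\qquad\text{for } t_\eps=\pi\eps^2/\gamma.
\]
\end{remark}

For completeness we also recover the description of $\nu$ given in \cite[Theorem 1.5]{Miot19}. It plays no role in the proof of Theorem \ref{thm:main}.

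\begin{theorem}\label{thm:structure}
Assume in addition \eqref{hyp2}. After a further extraction:

\textbullet\ $f_{\eps_n}\to f$ weak-$\ast$ in $L^\infty(\R_+,\M_+(\R^4))$, where $f$ is invariant under rotations of $v$ and $\rho=\int f\,dv$.

\textbullet\ There is $\nu_0\in L^\infty(\R_+,\M_+(\RR\times\mathbb S^1))$ such that, for all $\psi\in C(\mathbb S^1)$,
\[
\int(f_{\eps_n}-f)\,\psi\Big(\frac{v}{|v|}\Big)|v|^2\,dv\to\int_{\mathbb S^1}\psi\,d\nu_0(\theta)\quad\text{in }\mathcal D'(\R_+\times\RR).
\]

\textbullet\ For some $\alpha,\beta\in L^\infty(\R_+)$, equation \eqref{E} holds with\footnote{The formula in \cite{Miot19} has $\theta\otimes\theta$ in place of $\theta^\perp\otimes\theta^\perp=\mathrm{Id}-\theta\otimes\theta$, which amounts to a change of sign in \eqref{E}. Our sign agrees with the weak formulation of \cite[Section 2.4]{Miot19} and with \cite{Wu}.}
\[
\nu=\int_{\mathbb S^1}\theta^\perp\otimes\theta^\perp\,d\nu_0(\theta)+\begin{pmatrix}-\beta&\alpha\\ \alpha&\beta\end{pmatrix}\delta_\xi.
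\]
\end{theorem}

The simplification comes from one change. In \cite{Miot19} the test function is evaluated at the guiding center of the charge, which gives the quantity $\gamma\Phi(\xi_\eps+\eps\eta_\eps^\perp/\gamma)$. The plasma and the charge are then tested at different points, and their mutual forces do not combine exactly into $H_\Phi$. We use instead the linearization
\[
\gamma\Phi(\xi_\eps)+\eps\,\eta_\eps^\perp\cdot\nabla\Phi(\xi_\eps).
\]
All the electric forces then combine into $\HH_\Phi[\omega_\eps,\omega_\eps]$, with no remainder (Proposition \ref{prop:identity}). For the plasma alone, this identity is the moment equation of Golse and Saint-Raymond \cite[Lemma 3.2]{GSR}, written with a perturbed test function. What is new is to apply it to the charge as well.

The remaining ideas are known. Symmetrizing with respect to the total charge, the a priori bounds, and locating the charge with a cut-off function come from \cite{Miot16,Miot19}. The threshold $|t-s|=\eps^2$ in Proposition \ref{prop:holder} appears in \cite[Section 2]{Wu} for charges without plasma. The passage to the limit in $\HH_\Phi$ is the argument of Delort, Majda and Schochet \cite{Delort,Majda,Schochet}. Theorem \ref{thm:structure} is proved along the lines of \cite{GSR,Miot19}. We give all of these arguments in full.

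Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:structure} that of Theorem \ref{thm:structure}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Lagrangian trajectories}
Fix $\eps$. Label the plasma particles by their initial states in $\operatorname{supp}f_\eps^0$, and the charge by an extra symbol $\star$. On the set of labels, consider the mass distribution $m=f_\eps^0\,dx\,dv+\delta_\star$ and the function $q$ equal to $1$ on the plasma and to $\gamma$ at $\star$. Let $X$ and $V$ be the position and velocity at time $t$, so that $(X,V)=(\xi_\eps,\eta_\eps)$ at $\star$. Primes will refer to a second label.

Then $\omega_\eps$ is the image of $q\,m$ under $X$, and all particles, the charge included, obey the same equations:
\begin{equation}\label{ODE}
\dot X=\frac V\eps,\qquad \dot V=q\left(\frac{V^\perp}{\eps^2}+\frac F\eps\right),\qquad F=\int k(X-X')\,q'\,dm'.
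\end{equation}
For fixed $\eps$ and on bounded time intervals, $X$, $V$ and $\int|k(X-X')|\,dm'$ are bounded, because $\rho_\eps$ is bounded and supported away from the charge. This justifies the uses of Fubini's theorem and the differentiations under the integral sign below. Since $k$ is odd, every bounded measurable $\RR$-valued function $G$ of the label satisfies
\begin{equation}\label{sym}
\int qF\cdot G\,dm=\frac12\iint k(X-X')\cdot(G-G')\,qq'\,dm\,dm'.
\end{equation}

\subsection{Weak formulation}
For a smooth function $\Phi(t,x)$, set
\begin{align*}
P_\eps[\Phi]&=\int\big(q\,\Phi(t,X)+\eps\,V^\perp\cdot\nabla\Phi(t,X)\big)\,dm,\\
\nu_\eps&=\int v^\perp\otimes v^\perp f_\eps\,dv+\eta_\eps^\perp\otimes\eta_\eps^\perp\,\delta_{\xi_\eps}.
\end{align*}
As $\omega_\eps$ and $\nu_\eps$ have compact support, no decay of $\Phi$ is required in the next statement.

\begin{proposition}\label{prop:identity}
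For every $\Phi\in C^\infty(\R_+\times\RR)$,
\begin{equation}\label{identity}
\frac d{dt}P_\eps[\Phi]=P_\eps[\dt\Phi]+\HH_\Phi[\omega_\eps,\omega_\eps]+\int D\nabla^\perp\Phi:d\nu_\eps.
\end{equation}
\end{proposition}

\begin{proof}
The explicit dependence of $\Phi$ on $t$ produces the term $P_\eps[\dt\Phi]$, so we may suppose that $\Phi=\Phi(x)$. By \eqref{ODE}, $q\dot X+\eps\dot V^\perp=qF^\perp$. Therefore
\[
\frac d{dt}\big(q\,\Phi(X)+\eps\,V^\perp\cdot\nabla\Phi(X)\big)=qF^\perp\cdot\nabla\Phi(X)+V^\perp\cdot D^2\Phi(X)V.
\]
Integrate with respect to $m$. The first term on the right gives $\HH_\Phi[\omega_\eps,\omega_\eps]$, by \eqref{sym} with $G=-\nabla^\perp\Phi(X)$. The second term equals $D\nabla^\perp\Phi(X):V^\perp\otimes V^\perp$, and gives the last term of \eqref{identity}.
\end{proof}

\subsection{A priori estimates}
Let
\[
K=\int|V|^2\,dm,\qquad I=\int q|X|^2\,dm,\qquad W=\iint_{x\ne y}\ln_-|x-y|\,d\omega_\eps\,d\omega_\eps.
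\]

\begin{proposition}\label{prop:bounds}
We have $K+I+W\le C$ for all $t\ge0$ and $0<\eps<1$.
\end{proposition}

\begin{proof}
By \eqref{ODE} and \eqref{sym} with $G=V$,
\[
\dot K=\frac1\eps\iint k(X-X')\cdot(V-V')\,qq'\,dm\,dm'=\frac d{dt}\iint_{x\ne y}\ln|x-y|\,d\omega_\eps\,d\omega_\eps.
\]
(To justify the last equality, discard the pair $(\star,\star)$, replace $\ln|z|$ by $\frac12\ln(|z|^2+\delta)$, integrate in time, and let $\delta\to0$ by dominated convergence.) So the energy is conserved. Since $\ln_+|x-y|\le|x|+|y|$ and the total mass is bounded, we get
\begin{equation}\label{energy}
K+W=2\mathcal E_\eps(0)+\iint\ln_+|x-y|\,d\omega_\eps\,d\omega_\eps\le C+C\sqrt I.
\end{equation}
In particular $K(0)\le C$, because $I(0)\le C$.

For $\Phi=|x|^2$ the right-hand side of \eqref{identity} vanishes, as $H_\Phi=0$ and $D\nabla^\perp\Phi$ is antisymmetric. Hence $I+2\eps\int V^\perp\cdot X\,dm$ keeps its initial value, which is at most $C$. It follows that $I\le C+C\sqrt{IK}$, and then that $I\le C+CK\le C+C\sqrt I$ by \eqref{energy}. This bounds $I$, and \eqref{energy} bounds $K+W$.
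\end{proof}

We record two consequences. First, the bounds on $K$ and $I$ control $\xi_\eps$, $\eta_\eps$ and the total variation of $\nu_\eps$. Together with \eqref{identity}, they give for $\Phi\in C_c^\infty(\RR)$
\begin{equation}\label{lip}
\Big|P_\eps[\Phi]-\int\Phi\,d\omega_\eps\Big|\le C\eps\|\nabla\Phi\|_\infty,\qquad
\Big|\frac d{dt}P_\eps[\Phi]\Big|\le C\|D^2\Phi\|_\infty.
\end{equation}
Second, the bound on $W$ gives
\begin{equation}\label{conc}
(\omega_\eps\otimes\omega_\eps)\big(\{0<|x-y|<r\}\big)\le\frac{C}{|\ln r|},\qquad 0<r<1.
\end{equation}

\subsection{Estimate on the trajectory of the charge}

\begin{proposition}\label{prop:holder}
We have $|\xi_\eps(t)-\xi_\eps(s)|\le C|t-s|^{1/2}$ for all $s,t\ge0$ and $0<\eps<1$.
\end{proposition}

\begin{proof}
If $|t-s|\le\eps^2$, this follows from $|\dot\xi_\eps|\le C/\eps$. Suppose then that $\eps\le|t-s|^{1/2}$ and that $d=|\xi_\eps(t)-\xi_\eps(s)|>0$.

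By \eqref{conc}, the square of the plasma mass in a disc of radius $r<1/2$ is at most $C/|\ln 2r|$. So there is $r_0>0$, independent of $\eps$ and of time, such that every disc of radius $r_0$ carries plasma mass at most $\gamma/2$. Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1=\chi(0)$, and take
\[
r=\min(d,r_0),\qquad \Phi(x)=\chi\Big(\frac{x-\xi_\eps(s)}{r}\Big).
\]
Then $\int\Phi\,d\omega_\eps(s)\ge\gamma$. Since $\Phi(\xi_\eps(t))=0$, we also have $\int\Phi\,d\omega_\eps(t)\le\gamma/2$. Thus \eqref{lip} yields
\[
\frac\gamma2\le C\left(\frac{|t-s|}{r^2}+\frac\eps r\right)\le C\left(\frac{|t-s|}{r^2}+\frac{|t-s|^{1/2}}r\right),
\]
which forces $r\le C|t-s|^{1/2}$. Finally $d\le Cr$, because $d\le C$.
\end{proof}

\subsection{Compactness}
By Proposition \ref{prop:holder} and Ascoli's theorem, some sequence $\xi_{\eps_n}$ converges locally uniformly to a function $\xi\in C^{1/2}(\R_+,\RR)$, with bounded $C^{1/2}$ norms. Convergence in $C^\sigma([0,T])$ for $\sigma<1/2$ follows by interpolation.

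For $\Phi\in C_c^\infty(\RR)$, the functions $P_\eps[\Phi]$ are uniformly bounded and uniformly Lipschitz by \eqref{lip}, and they differ from $\int\Phi\,d\omega_\eps$ by $O(\eps)$. Apply Ascoli's theorem and a diagonal extraction to a countable family of such $\Phi$ that is dense in $C_0(\RR)$. Since the masses are bounded, $\int\Phi\,d\omega_{\eps_n}$ then converges locally uniformly for every $\Phi\in C_0(\RR)$. Subtracting $\gamma\Phi(\xi_{\eps_n})$, we obtain $\rho$ such that
\[
\rho_{\eps_n}\to\rho,\qquad \omega_{\eps_n}\to\omega=\rho+\gamma\delta_\xi\qquad\text{in }C_w(\R_+,\M_+(\RR)).
\]
After one more extraction, $\nu_{\eps_n}$ converges weak-$\ast$ in $[L^\infty(\R_+,\M(\RR))]^4$ to a symmetric matrix $\nu$.

The kernel of $(1-\Delta)^{-1}$ on $\RR$ is
\[
\Gamma(x)=\int_0^\infty e^{-\tau-|x|^2/4\tau}\,\frac{d\tau}{4\pi\tau}\le C(1+\ln_-|x|),
\]
as one sees by splitting the integral at $\tau=|x|^2$. Hence
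\[
\|\rho_\eps(t)\|_{H^{-1}}^2=\iint\Gamma(x-y)\rho_\eps(t,x)\rho_\eps(t,y)\,dx\,dy\le C(1+W)\le C.
\]
By weak lower semicontinuity, $\|\rho(t)\|_{H^{-1}}\le C$ for all $t$.

\subsection{Proof of Theorem \ref{thm:main} completed}
Let $\Phi\in C_c^\infty(\R_+\times\RR)$ and integrate \eqref{identity} over $[0,t]$. By the convergences above and the first inequality in \eqref{lip}, each linear term tends to its counterpart in \eqref{E}. The quadratic term is uniformly bounded. By dominated convergence, it is therefore enough to prove that, at each fixed time,
\begin{equation}\label{nonlinear}
\HH_\Phi[\omega_{\eps_n},\omega_{\eps_n}]\to\HH_\Phi[\omega,\omega].
\end{equation}

Tensor products span a dense subspace of $C_0(\R^4)$, so $\omega_{\eps_n}\otimes\omega_{\eps_n}\to\omega\otimes\omega$ weak-$\ast$. The set $U_r=\{0<|x-y|<r\}$ is open, so $\omega\otimes\omega$ satisfies \eqref{conc} too. Let $\zeta:\R_+\to[0,1]$ be continuous, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$, and put $H^r=\zeta(|x-y|/r)H_\Phi$. Then $H^r\in C_0(\R^4)$. Moreover, since $H_\Phi$ vanishes on the diagonal,
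\[
|H_\Phi-H^r|\le\|D^2\Phi\|_\infty\mathbf 1_{U_r}.
\]
It follows that
\[
\limsup_{n\to\infty}\big|\HH_\Phi[\omega_{\eps_n},\omega_{\eps_n}]-\HH_\Phi[\omega,\omega]\big|\le\frac{C\|D^2\Phi\|_\infty}{|\ln r|}.
\]
Letting $r\to0$ gives \eqref{nonlinear}. Thus \eqref{E} holds in time-integrated form, and hence in the sense of distributions. \qed

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

By the bound on $K$, we may assume that three further weak-$\ast$ limits exist: the limit $f$ of $f_{\eps_n}$, the limit $A\in[L^\infty(\R_+)]^4$ of $\eta_{\eps_n}^\perp\otimes\eta_{\eps_n}^\perp$, and the limit $\lambda$ of the images of $|v|^2f_{\eps_n}$ under the map $(x,v)\mapsto(x,v/|v|)$. The same bound prevents mass from escaping to $|v|=\infty$, so $\rho=\int f\,dv$.

Define $\nu_0$ as $\lambda$ minus the image of $|v|^2f$ under the same map. It is nonnegative, because the integral of a nonnegative continuous function is weak-$\ast$ lower semicontinuous. The second assertion holds by construction, and the measure $\nu=\lim\nu_{\eps_n}$ is
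\begin{equation}\label{nu}
\nu=\int_{\mathbb S^1}\theta^\perp\otimes\theta^\perp\,d\nu_0(\theta)+\int v^\perp\otimes v^\perp f\,dv+A\,\delta_\xi.
\end{equation}

To prove the rotation invariance, let $\Psi\in C_c^\infty((0,\infty)\times\R^4)$. Testing the Vlasov equation against $\eps^2\Psi$ gives
\[
\iiint v^\perp\cdot\nabla_v\Psi\,f_\eps\,dx\,dv\,dt=-\eps\iiint(k\ast\omega_\eps)\cdot\nabla_v\Psi\,f_\eps\,dx\,dv\,dt+O(\eps).
\]
At each time, the function $g=\int|\nabla_v\Psi|f_\eps\,dv$ satisfies $\|g\|_{L^1}\le C_\Psi$ and $\|g\|_{L^\infty}\le C_\Psi\|f_\eps^0\|_{L^\infty}$. Consequently
\begin{align*}
\int|k\ast\omega_\eps|\,g\,dx&\le C\sup_y\int\frac{g(x)}{|x-y|}\,dx\\
&\le C\inf_{R>0}\Big(R\|g\|_{L^\infty}+\frac{\|g\|_{L^1}}R\Big)\le C_\Psi\|f_\eps^0\|_{L^\infty}^{1/2}.
\end{align*}
By \eqref{hyp2} we obtain $\nabla_v\cdot(v^\perp f)=0$ in the limit, which says that $f$ is invariant under rotations of $v$.

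The middle term of \eqref{nu} is therefore a scalar measure times the identity matrix. Such terms do not contribute to \eqref{E}, since $D\nabla^\perp\Phi$ has zero trace. We may thus delete this term and replace the symmetric matrix $A$ by its trace-free part, which gives the announced formula. \qed

\end{document}
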